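\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of scattering on $\R^2\times\T^2$]{A short proof of global
well-posedness and scattering for the defocusing cubic Schr\"odinger equation
on the waveguide $\R^2\times\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

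\begin{abstract}
We give a short proof of Z.~Zhao's theorem that large data scattering for the
cubic resonant system implies global well-posedness and scattering in $H^1$ for
the defocusing cubic Schr\"odinger equation on $\R^2\times\T^2$. There are two
ingredients. An elementary global Strichartz estimate in $L^4_{t,x}L^\infty_y$
reduces the nonlinear estimates to H\"older's inequality. A count of
concentration regions by Bessel's inequality replaces the profile
decomposition, the stability theory and the induction on energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$ and $\M=\R^2_x\times\T^2_y$. This paper concerns the initial
value problem
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u):=|u|^2u,\qquad u(0)=u_0\in H^1(\M).
\end{equation}
Its flow conserves the mass $\|u\|_{L^2}^2$ and the full energy
\[
L(u)=\int_\M\Big(\frac12|u|^2+\frac12|\nabla u|^2+\frac14|u|^4\Big).
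\]
A global solution \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $H^1(\M)$
as $t\to+\infty$ and as $t\to-\infty$.

The critical local theory for \eqref{nls} is due to Herr, Tataru and Tzvetkov
\cite{HTT1,HTT2}. It is set in an atomic space $X^1_c$, recalled in Section 2.
Ionescu and Pausader \cite{IP} proved large data global well-posedness on
$\R\times\T^3$. Hani and Pausader \cite{HP} reduced scattering for the quintic
equation on $\R\times\T^2$ to scattering for a resonant system, and Zhao
\cite{Z} did the same for \eqref{nls}. We reprove the two theorems of \cite{Z}.
The first concerns small data.

\begin{theorem}\label{small}
If $\|u_0\|_{H^1}$ is small enough, then \eqref{nls} has a unique global
solution $u\in X^1_c(\R)$, and it scatters.
\end{theorem}

For large data two limiting equations appear. At small scales $\M$ looks like
$\R^4$, where the cubic equation is energy critical and scattering was proved
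by Ryckman and Visan \cite{RV}. At large scales in $x$ the linear flow in $y$
averages the nonlinearity, and one obtains a mass critical system on $\R^2$.

\medskip\noindent\textbf{The cubic resonant system.}
For $w\in H^1(\T^2)$ put
\[
\cF(\tau,w)=e^{-i\tau\Delta_y}F(e^{i\tau\Delta_y}w),\qquad
\cR(w)=\frac1{2\pi}\int_0^{2\pi}\cF(\tau,w)\,d\tau .
\]
The system is
\begin{equation}\label{res}
(i\partial_t+\Delta_x)U=\cR(U).
\end{equation}
If $U=\sum_{j\in\Z^2}U_j(t,x)e^{ij\cdot y}$, the $j$th coefficient of $\cR(U)$
is the sum of $U_{j_1}\overline{U_{j_2}}U_{j_3}$ over the triples with
$j_1-j_2+j_3=j$ and $|j_1|^2-|j_2|^2+|j_3|^2=|j|^2$. So \eqref{res} is the
system of \cite{Z}. Let
\[
E_{ls}(U)=\frac12\sum_j\langle j\rangle^2\|U_j\|_{L^2_x}^2
=\frac1{8\pi^2}\|U\|^2_{L^2_xH^1_y}.
\]
The hypothesis made in \cite{Z} is the following.

\begin{conjecture}[at level $E$]\label{conj}
Smooth data with $E_{ls}\le E$ generate global solutions of \eqref{res}, which
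conserve $E_{ls}$ and satisfy
$\sum_j\langle j\rangle^2\|U_j\|^2_{L^4(\R\times\R^2)}\le\Lambda(E)<\infty$.
\end{conjecture}

\begin{theorem}[Main theorem]\label{main}
Let $0<E<\infty$ and assume Conjecture \ref{conj} at level $E$. If
$u_0\in H^1(\M)$ and $L(u_0)\le4\pi^2E$, then \eqref{nls} has a unique global
solution $u\in X^1_c(\R)$. It scatters, and
$\|u\|_{L^4_{t,x}L^\infty_y(\R\times\M)}\le C(E)$. In particular, if the
conjecture holds at every level, then all $H^1$ solutions are global and
scatter.
\end{theorem}

\noindent\emph{Remark.} The factor $4\pi^2$ is the area of $\T^2$. The theorem
is stated in \cite{Z} for $L(u_0)\le E$, which is included. The conjecture
enters only through Lemma \ref{reslem}. Yang and Zhao \cite{YZ} have since
proved scattering for \eqref{res} for all data in $L^2_xH^1_y$, which makes the
conclusion unconditional. We neither use nor reprove their result.

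\medskip\noindent\textbf{The method.}
The proof in \cite{Z}, the only one we know of, begins with $L^p$ Strichartz
estimates proved by the circle method (see \cite{Ba} for a later approach) and
with bilinear estimates in atomic spaces. It continues with a stability theory,
approximation theorems for two kinds of nonlinear profiles, a profile
decomposition, and the Kenig--Merle argument \cite{KM}. Two observations let us
omit all of these steps.

The first is that, although $H^1(\T^2)\not\subset L^\infty(\T^2)$,
\begin{equation}\label{key}
\|e^{it\Delta}f\|_{L^4_{t,x}L^\infty_y(\R\times\M)}\lesssim\|f\|_{H^1(\M)}.
\end{equation}
The only arithmetic needed for this is to square a Weyl sum. We have not found
\eqref{key} in the literature. It places $F(u)$ and $\nabla F(u)$ in
$L^{4/3}_{t,x}L^2_y$, a dual Strichartz space of $\R^2$.

The second is that this bound lets us pass to weak limits in the rescaled
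Duhamel formula, all the way back to the initial time. Suppose that the
spacetime norm of a solution is very large. Then there are many consecutive time
intervals, each with a region of concentration. A Morawetz estimate excludes
regions of unit size. After rescaling around any other region, the weak limit
solves one of the two limiting equations. Since that limit scatters, it
accounts for only finitely many regions. By its conservation law, it takes up a
fixed amount of the mass or kinetic energy of the \emph{initial data}. Bessel's
inequality then gives a contradiction.

Apart from standard tools, we quote two Euclidean results: the theorem of
Ryckman and Visan (Theorem \ref{RV}) and Bourgain's refinement of the Strichartz
inequality on $\R^2$ (Theorem \ref{Bo}). The proof in \cite{Z} also relies on
both, the second in the form of an inverse Strichartz theorem.

\medskip\noindent\textbf{Earlier ideas used here.}
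Frames and the two limiting regimes come from \cite{IP,HP,Z}, and the splitting
of a $TT^*$ kernel into short and long times from \cite{HP}. Tzvetkov and
Visciglia used $L^2_y$-valued Strichartz estimates and interaction Morawetz
estimates on product spaces in \cite{TV1,TV2}. Lemma \ref{mor} is the
computation of \cite{PV,CGT}. Finding one concentration in each of many time
intervals is Bourgain's scheme \cite{B98,B99}, and Tao \cite{T} counted such
intervals without induction on energy in a radial problem. The closest precedent
for Section 5 is Kwak's work on $\T^d$ \cite{Kw}, where weak limits of nonlinear
solutions and their scattering data replace perturbation theory. His argument
concludes with iterated weak limits and not with orthogonality.

\medskip\noindent\textbf{Organization.}
Section 2 fixes notation. Section 3 proves \eqref{key}, and Section 4 contains
the local theory and the Morawetz estimate. Section 5 identifies the weak
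limits, Section 6 locates the concentration, and Section 7 proves Theorem
\ref{main}. Section 8 proves the one lemma we need on the resonant system.

\section{Notations and function spaces}

We write $z=(x,y)$ for a point of $\M$, and $\nabla$ for the full gradient. In
mixed norms the norm written last is taken first. For a time interval $I$ let
\[
\|u\|_{S(I)}=\|u\|_{L^4_{t,x}L^\infty_y},\qquad
\|u\|_{W(I)}=\|(u,\nabla u)\|_{L^4_{t,x}L^2_y},\qquad
\|h\|_{W'(I)}=\|(h,\nabla h)\|_{L^{4/3}_{t,x}L^2_y},
\]
all over $I\times\M$. Fix a smooth radial $\chi:\R^4\to[0,1]$, supported in the
unit ball and equal to $1$ on the ball of radius $1/2$. For dyadic $N\ge1$ let
$P_{\le N}$ have symbol $\chi(\xi/N,j/N)$, where $(\xi,j)\in\R^2\times\Z^2$. Put
$P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for
$N\ge2$. We often use $H^1(\M)\subset L^4(\M)$.

Since $e^{it\Delta_y}$ is unitary,
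\begin{equation}\label{unit}
\|e^{it\Delta}f(x,\cdot)\|_{L^2_y}=\|e^{it\Delta_x}f(x,\cdot)\|_{L^2_y}.
\end{equation}
The dispersive and Strichartz estimates on $\R^2$ hold for functions with values
in a Hilbert space. Hence
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^\infty_xL^2_y}\lesssim|t|^{-1}\|f\|_{L^1_xL^2_y},
\end{equation}
and if $(i\partial_t+\Delta)u=h$ or $(i\partial_t+\Delta_x)u=h$, then
\begin{equation}\label{str2}
\|u\|_{L^\infty_tL^2_z}+\|u\|_{L^4_{t,x}L^2_y}
\lesssim\|u(t_0)\|_{L^2}+\|h\|_{L^{4/3}_{t,x}L^2_y}.
\end{equation}
These facts remain true when $y$ ranges over $\R^2$ or over a torus of any size.

\medskip\noindent\textbf{The space $X^1_c$.}
This space is needed only to state the results as in \cite{Z}. Let $U^p$ be the
atomic space whose atoms are Hilbert space valued step functions
$\sum_k1_{[t_{k-1},t_k)}\phi_k$ with $\sum_k\|\phi_k\|^p=1$. Let $V^p_{rc}$ be
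the space of right continuous functions of finite $p$-variation that vanish at
$-\infty$. With $P_{C_m}$ the sharp projection to the unit cube centred at $m$,
set
\[
\|u\|_{X^1_0}^2=\sum_{m\in\Z^4}\langle m\rangle^2
\|e^{-it\Delta}P_{C_m}u\|^2_{U^2(\R;L^2)} .
\]
Then $X^1_c(\R)$ consists of the $u\in C(\R;H^1)$ that are sums of a free $H^1$
solution and an element of $X^1_0$. We use only the general embeddings
\cite[Section 2]{HHK}, \cite[Section 2]{HTT1}
\begin{equation}\label{emb}
V^{4/3}_{rc}(\R;H^1)\subset U^2(\R;H^1)\subset e^{-it\Delta}X^1_0
\subset V^2_{rc}(\R;H^1)\subset U^4(\R;H^1).
\end{equation}

\section{Global Strichartz estimate}

\begin{theorem}\label{strich}
The estimate \eqref{key} holds. Moreover, let $v=e^{it\Delta}f$, let $I$ be an
interval, let $K\ge1$ be dyadic, and put
$B=\sup_{N>K}N^{-1}\|P_Nv\|_{L^\infty(I\times\M)}$. Then
\begin{equation}\label{refined}
\|P_{>K}v\|_{S(I)}\lesssim B^{1/8}\|f\|_{H^1}^{7/8}+K^{-1/10}\|f\|_{H^1}.
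\end{equation}
\end{theorem}

We first bound the even, $2\pi$-periodic function
$\theta_N(t)=\sup_{r\in\R}\big|\sum_{l=-N}^Ne^{i(lr-l^2t)}\big|$.

\begin{lemma}\label{weyl}
We have $\theta_N(t)^2\lesssim N|t|^{-1/2}$ for $|t|\le1/N$, and
$\int_0^T\theta_N^2\lesssim N^{3/2}T$ for $T\ge1/N$.
\end{lemma}

\begin{proof}
Expand the square and group the terms by the difference $m$ of the two indices.
Each group is a geometric sum with ratio $e^{-2imt}$. Therefore
\[
\theta_N(t)^2\lesssim N+\sum_{m=1}^{2N}\min\big(N,|\sin mt|^{-1}\big)
\lesssim N^{1/2}\sum_{m=1}^{2N}|\sin mt|^{-1/2}.
\]
The first claim follows from $|\sin mt|\gtrsim m|t|$ for $m|t|\le2$. The second
follows from $\int_0^T|\sin mt|^{-1/2}dt\lesssim T+(T/m)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strich}]
Let $c_N=N\|P_Nf\|_{L^2}$ and $g_N(t)=\|P_Nv(t)\|_{L^4_xL^\infty_y}$. Then
$\sum c_N^2\lesssim\|f\|_{H^1}^2$. Bernstein's inequality gives
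$\|P_Nv(t)\|_{L^2_xL^\infty_y}\lesssim c_N$ and
$\|P_Nv(t)\|_{L^\infty}\lesssim Nc_N$. So $B\lesssim\|f\|_{H^1}$ and
\begin{equation}\label{bern}
g_N(t)\lesssim c_N^{1/2}\|P_Nv(t)\|_{L^\infty}^{1/2}\lesssim N^{1/2}c_N .
\end{equation}

\emph{Step 1: the $TT^*$ argument.}
Let $\Pi_N$ have symbol $\chi(\xi/2N,0)1_{[-N,N]^2}(j)$. Then $\Pi_N\ge0$ and
$\Pi_NP_N=P_N$. The kernel of $e^{it\Delta}\Pi_N$ is the product of a kernel on
$\R^2$ and two Weyl sums, so
\[
\|e^{it\Delta}\Pi_N\|_{L^1_xL^1_y\to L^\infty_xL^\infty_y}
\lesssim\min(N^2,|t|^{-1})\,\theta_N(t)^2 .
\]
Unitarity and two uses of Bernstein's inequality in $y$ give
$\|e^{it\Delta}\Pi_N\|_{L^2_xL^1_y\to L^2_xL^\infty_y}\lesssim N^2$. By
Riesz--Thorin interpolation in $x$,
\[
\|e^{it\Delta}\Pi_N\|_{L^{4/3}_xL^1_y\to L^4_xL^\infty_y}\lesssim N^2k_N(t),
\qquad k_N(t):=\min(N,|t|^{-1/2})\,\frac{\theta_N(t)}N .
\]
Let $\gamma\ge0$, and let $h$ satisfy $\|h(t)\|_{L^{4/3}_xL^1_y}\le\gamma(t)$.
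By Cauchy--Schwarz,
\[
\Big|\int\langle P_Nv(t),h(t)\rangle\,dt\Big|^2
\le\|P_Nf\|_{L^2}^2\iint\langle e^{i(t-s)\Delta}\Pi_Nh(s),h(t)\rangle\,ds\,dt .
\]
Taking the supremum over $h$, we get
\begin{equation}\label{tt}
\Big(\int g_N\gamma\Big)^2\lesssim
c_N^2\iint k_N(t-s)\gamma(s)\gamma(t)\,ds\,dt .
\end{equation}

\emph{Step 2: short and long times.}
For $|t|\le1/N$, Lemma \ref{weyl} and $\theta_N\lesssim N$ give
$k_N(t)\lesssim N\min(1,(N^2|t|)^{-3/4})$. Hence
$\|k_N\|_{L^{3/2}(|t|\le1/N)}\lesssim N^{-1/3}$.

For $|t|>1/N$ we use $k_N^2\le\theta_N^2/(N^2|t|)$. Lemma \ref{weyl}, applied on
dyadic intervals, gives $\int_{1/N}^{2\pi}k_N^2\lesssim N^{-1/2}\log(2N)$. By
periodicity, for every $\mu>0$,
\[
|\{t>2\pi:k_N(t)>\mu\}|
\le\int_0^{2\pi}\#\Big\{l\ge1:2\pi l<\frac{\theta_N(t)^2}{N^2\mu^2}\Big\}\,dt
\lesssim N^{-1/2}\mu^{-2}.
\]
Hence $\|k_N\|_{L^{2,\infty}(|t|>1/N)}\lesssim N^{-1/5}$. Young's inequality and
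its weak type form turn \eqref{tt} into
\[
\int g_N\gamma\lesssim
c_N\big(N^{-1/6}\|\gamma\|_{L^{3/2}}+N^{-1/10}\|\gamma\|_{L^{4/3}}\big).
\]
The dual of $L^{3/2}\cap L^{4/3}$ is $L^3+L^4$. So $g_N=g_N'+g_N''$ with
\[
\|g_N'\|_{L^3(\R)}\lesssim N^{-1/6}c_N,\qquad
\|g_N''\|_{L^4(\R)}\lesssim N^{-1/10}c_N .
\]

\emph{Step 3: summation.}
We sum pointwise, in the manner of Hedberg \cite{He}. Put
$g_*=\sup_NN^{1/6}|g_N'|$ and $\beta=(B\|f\|_{H^1})^{1/2}$. Then
$\|g_*\|_{L^3}^3\lesssim\sum c_N^3\lesssim\|f\|_{H^1}^3$. For $t\in I$ and
$N>K$, \eqref{bern} gives $g_N(t)\lesssim N^{1/2}\beta$. Therefore, on $I$,
\[
\sum_{N>K}g_N\lesssim\sum_{N>K}\min\big(N^{1/2}\beta,N^{-1/6}g_*\big)
+\sum_{N>K}|g_N''|\lesssim\beta^{1/4}g_*^{3/4}+\sum_{N>K}|g_N''| .
\]
Taking the $L^4(I)$ norm proves \eqref{refined}. To get \eqref{key}, take $K=1$
and $I=\R$, and estimate $P_1v$ by Bernstein's inequality in $y$ and
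\eqref{str2}.
\end{proof}

By \eqref{str2}, $\|\int e^{-is\Delta}h(s)\,ds\|_{H^1}\lesssim\|h\|_{W'}$. We
combine this with \eqref{key} and the Christ--Kiselev lemma \cite{CK}, which
allows the restriction to $s<t$ because $4/3<4$. The result is that if
$(i\partial_t+\Delta)u=h$ on $I\ni t_0$, then
\begin{equation}\label{inh}
\|u\|_{L^\infty(I;H^1)}+\|u\|_{W(I)}+\|u\|_{S(I)}
\lesssim\|u(t_0)\|_{H^1}+\|h\|_{W'(I)} .
\end{equation}

\section{Local well-posedness and small-data scattering}

A \emph{solution} of \eqref{nls} on $I$ is a function $u\in C(I;H^1)$ that has
finite $S$ and $W$ norms on compact subintervals and satisfies Duhamel's
formula. H\"older's inequality gives
\begin{equation}\label{hold}
\begin{gathered}
\|F(u)\|_{W'}\lesssim\|u\|_S^2\|u\|_W,\\
\|F(u)-F(w)\|_{L^{4/3}_{t,x}L^2_y}
\lesssim(\|u\|_S^2+\|w\|_S^2)\|u-w\|_{L^4_{t,x}L^2_y}.
\end{gathered}
\end{equation}

\begin{theorem}\label{lwp}
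\textup{(1)} Each $u_0\in H^1$ generates a unique maximal solution. It conserves
the mass and $L$.

\textup{(2)} There is $\eta_0>0$ such that, if $u$ is a solution on $I\ni t_0$
with $\|u\|_{S(I)}\le\eta\le\eta_0$, then
$\|u\|_{W(I)}\lesssim\|u(t_0)\|_{H^1}$ and
\[
\|F(u)\|_{W'(I)}+\|u-e^{i(t-t_0)\Delta}u(t_0)\|_{S(I)}
\lesssim\eta^2\|u(t_0)\|_{H^1}.
\]

\textup{(3)} If a maximal solution has finite $S$ norm on its lifespan, then it
is global and scatters. It belongs to $X^1_c(\R)$ and is unique in that class.
\end{theorem}

\begin{proof}
(1) Let $\|u_0\|_{H^1}\le A$, and let $I\ni0$ satisfy
$\|e^{it\Delta}u_0\|_{S(I)}\le\delta$. By \eqref{key}, this holds for short
intervals. The set $\{\|u\|_{W(I)}\le CA,\ \|u\|_{S(I)}\le2\delta\}$ is complete
in the metric of $L^4_{t,x}L^2_y$. If $C$ is a large constant and
$\delta=\delta(A)$ is small, the Duhamel map is a contraction of this set, by
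\eqref{str2}, \eqref{inh} and \eqref{hold}. The same difference estimate on
short intervals gives uniqueness.

For the conservation laws, work on a compact interval and put $w=P_{\le N}u$,
$h=P_{\le N}F(u)$. Then $(i\partial_t+\Delta)w=h$, and
\begin{equation}\label{reg}
w\to u\ \text{ in }C_tH^1\cap W,\qquad h\to F(u)\ \text{ in }W'
\qquad(N\to\infty).
\end{equation}
Passing to the limit in $\partial_t\|w\|_{L^2}^2=2\im\int h\bar w$ gives
conservation of mass. The increment of
$\frac12\|\nabla w\|_{L^2}^2+\frac14\|w\|_{L^4}^4$ is at most
\[
\Big|\int\langle\nabla(F(w)-h),\nabla w\rangle\,dt\Big|
+\Big|\int\langle F(w)-h,h\rangle\,dt\Big| .
\]
Now $|u|^2\in L^2_tH^1_z\cap L^\infty_tL^2_z\subset L^3_{t,z}$, so $F(w)$ and
$h$ both tend to $F(u)$ in $L^2_{t,z}$. Also $\nabla(F(w)-h)$ is bounded in
$L^{4/3}_{t,x}L^2_y$, so it tends weakly to zero there. By \eqref{reg}, both
terms tend to zero.

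(2) On compact subintervals, \eqref{inh} and \eqref{hold} give
$\|u\|_W\lesssim\|u(t_0)\|_{H^1}+\eta^2\|u\|_W$. Absorb the last term, and then
use \eqref{hold} and \eqref{inh} again.

(3) By (2) and conservation, $\|u\|_W$ and $\|F(u)\|_{W'}$ are finite on the
lifespan. The function $f(t)=e^{-it\Delta}u(t)$ satisfies
\[
\|f(t_2)-f(t_1)\|_{H^1}^{4/3}\lesssim\|F(u)\|_{W'([t_1,t_2])}^{4/3},
\]
and the right side is additive over intervals. So $f$ has limits at both ends of
the lifespan. By (1) these ends are infinite, and $u$ scatters. Also
$f-f(-\infty)\in V^{4/3}_{rc}$, so $u\in X^1_c(\R)$ by \eqref{emb}. Conversely,
\eqref{key} and \eqref{str2} bound the $S$ and $W$ norms of $e^{it\Delta}a(t)$
uniformly over $U^4(\R;H^1)$ atoms $a$. By \eqref{emb}, every element of
$X^1_c(\R)$ has finite $S$ and $W$ norms, so the uniqueness in (1) applies.
\end{proof}

For small data, \eqref{key} allows $A=1$ and $I=\R$ in the proof of (1).
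Together with (3), this proves Theorem \ref{small}.

\begin{lemma}[Interaction Morawetz estimate]\label{mor}
Every solution on an interval $I$ satisfies
$\|u\|_{L^{18}_tL^3_z(I\times\M)}\le C$, where $C$ depends only on an upper
bound for $L(u)$.
\end{lemma}

\begin{proof}
Fix $\gamma\in C_c^\infty(\R)$ with $\gamma\ge1_{[0,1]}$. For $r\in\R$ define
\[
(\rho,p,\kappa,q)(t,r)=\int_\M\gamma(x_1-r)
\big(|u|^2,\ 2\im(\bar u\,\partial_{x_1}u),\ |\partial_{x_1}u|^2,\ |u|^4\big)\,dz .
\]
The local conservation laws of mass and momentum read
\[
\partial_t\rho=-\partial_rp,\qquad
\partial_tp=-\partial_r(4\kappa+q-\partial_r^2\rho).
\]
They are justified by computing with $P_{\le N}u$ and using \eqref{reg}. By
Cauchy--Schwarz, $p^2\le4\kappa\rho$. Hence
\[
\frac d{dt}\int_\R p(t,r)\int_{-\infty}^r\rho(t,r')\,dr'\,dr
=\int_\R\big(4\kappa\rho-p^2+q\rho+(\partial_r\rho)^2\big)\,dr
\ge\|\partial_r\rho\|_{L^2}^2 .
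\]
The differentiated quantity is bounded by $\|p\|_{L^1}\|\rho\|_{L^1}\le C$.
Since $\|\rho\|_{L^\infty}^3\lesssim\|\rho\|_{L^1}\|\partial_r\rho\|_{L^2}^2$,
we get $\int_I\|\rho(t)\|_{L^\infty}^3dt\le C$. Finally, by the H\"older and
Sobolev inequalities on the slabs $\Sigma_m=\{m\le x_1\le m+1\}$,
\[
\|u(t)\|_{L^3}^3\le\sum_{m\in\Z}\|u(t)\|_{L^2(\Sigma_m)}\|u(t)\|_{L^4(\Sigma_m)}^2
\lesssim\|\rho(t)\|_{L^\infty}^{1/2}\|u(t)\|_{H^1}^2 .
\]
Raise this to the sixth power and integrate in time.
\end{proof}

\section{Nonlinear analysis of the profiles}

We write $\dot H^1(\R^4)=\{\phi\in L^4:\nabla\phi\in L^2\}$.

\begin{theorem}[Ryckman--Visan \cite{RV}]\label{RV}
Any data in $\dot H^1(\R^4)$ generate a global solution
$V\in C(\R;\dot H^1)\cap L^6(\R\times\R^4)$ of $(i\partial_s+\Delta)V=F(V)$. It
conserves $\frac12\|\nabla V\|_{L^2}^2+\frac14\|V\|_{L^4}^4$, and
$e^{-is\Delta}V(s)$ converges in $\dot H^1$ as $s\to\pm\infty$.
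\end{theorem}

\begin{definition}
A \emph{frame} is a sequence $\cO=(\lambda_n,t_n,z_n,\xi_n)$ in
$(0,\infty)\times\R\times\M\times\R^2$, with $z_n=(x_n,y_n)$, of one of the
following two types. To each type we attach a rescaling $G_n$, a Hilbert space
$\cH$, an operator $\Delta_*$ and a spacetime norm $Y$.

(a) \emph{Euclidean}: $\lambda_n\to0$, and $\xi_n=0$ for large $n$. Viewing $u$
as a function on $\R^4$ that is periodic in $y$, we set
\[
G_nu(s,z)=\lambda_nu(t_n+\lambda_n^2s,\ z_n+\lambda_nz),\qquad z\in\R^4,
\]
and $\cH=\dot H^1(\R^4)$, $\Delta_*=\Delta_{\R^4}$, $Y=L^6_{s,z}$.

(b) \emph{Large-scale}: $\lambda_n\to\infty$. For $(x,y)\in\M$ we set
\[
G_nu(s,x,y)=\lambda_ne^{-i(\lambda_n\xi_n\cdot x+\lambda_n^2|\xi_n|^2s)}
\big(e^{-i\lambda_n^2s\Delta_y}u\big)
(t_n+\lambda_n^2s,\ x_n+\lambda_nx+2\lambda_n^2s\xi_n,\ y),
\]
and $\cH=L^2(\M)$, $\Delta_*=\Delta_x$, $Y=L^4_{s,x}L^2_y$.
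\end{definition}

In both cases $(i\partial_s+\Delta_*)G_n=\lambda_n^2G_n(i\partial_t+\Delta)$,
and the Strichartz estimate
$\|e^{is\Delta_*}\phi\|_{Y(\R)}\lesssim\|\phi\|_\cH$ holds.

Assume Conjecture \ref{conj} at level $E$, and fix $0<\eta\le\eta_0$. Suppose
that we are given solutions $u_n$ and times $0=a_n^0<a_n^1<\dots<a_n^n$ with
\begin{equation}\label{setting}
L(u_n)\le4\pi^2E,\qquad\|u_n\|_{S(I_n^k)}=\eta
\quad\text{for }I_n^k=[a_n^k,a_n^{k+1}],\ 0\le k<n .
\end{equation}
Let $v_n^k(t)=e^{i(t-a_n^k)\Delta}u_n(a_n^k)$. By Theorem \ref{lwp}(2), for
$n\ge k$,
\begin{equation}\label{Ck}
\|u_n\|_{W([0,a_n^k])}+\|F(u_n)\|_{W'([0,a_n^k])}\le C(E,k).
\end{equation}

\begin{proposition}\label{limit}
Let $\cO$ be a frame. Suppose that for each $k$ the rescaled times
$\alpha_n^k=(a_n^k-t_n)/\lambda_n^2$ converge to some
$\alpha^k\in[-\infty,\infty]$, and that the $\alpha^k$ are not all equal. Then,
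after passing to a subsequence in $n$, there are $\phi^0,\phi^1,\ldots\in\cH$
such that:
\begin{enumerate}
\item[(i)] $\phi_n^k:=(G_nv_n^k)(0)\to\phi^k$ in distributions, and
$G_nv_n^k\to e^{is\Delta_*}\phi^k$ in $L^2_{loc}$ of spacetime;
\item[(ii)] $\phi^k$ converges in $\cH$ as $k\to\infty$;
\item[(iii)] $\|\phi^k\|_\cH\le C(E)\|\phi^0\|_\cH$ for all $k$.
\end{enumerate}
\end{proposition}

It is essential that the constant in (iii) does not depend on $k$. The bounds
\eqref{Ck} are used only to justify limits.

\begin{proof}
Let $\alpha^\infty=\lim_k\alpha^k$ and $J=(\alpha^0,\alpha^\infty)$. Put
$U_n=G_nu_n$ and $H_n=\lambda_n^2G_nF(u_n)$. Duhamel's formula becomes
\begin{equation}\label{duh}
e^{-is\Delta_*}U_n(s)=\phi_n^0-i\int_{\alpha_n^0}^se^{-i\sigma\Delta_*}H_n(\sigma)\,d\sigma,
\end{equation}
and at $s=\alpha_n^k$ the left side equals $\phi_n^k$. In each case we prove
(i), find limits $U$ and $H$ of $U_n$ and $H_n$ on $J$, and show that
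\begin{equation}\label{duhlim}
U(s)=e^{is\Delta_*}\Phi(s),\qquad\phi^k=\Phi(\alpha^k),\qquad\text{where }\
\Phi(s)=\phi^0-i\int_{\alpha^0}^se^{-i\sigma\Delta_*}H(\sigma)\,d\sigma .
\end{equation}
We then show that
\begin{equation}\label{goal}
\Phi\in C([\alpha^0,\alpha^\infty];\cH),\qquad
\|\Phi(s)\|_\cH\le C(E)\|\Phi(s')\|_\cH\quad\text{for }s,s'\in J,
\end{equation}
where the closed interval is taken in $[-\infty,\infty]$. This gives (ii) and
(iii). Subsequences are chosen by a diagonal argument.

\medskip\noindent\textbf{Euclidean frames.}
Here $H_n=F(U_n)$. Let $\Omega_n=\R^2\times[-\pi/\lambda_n,\pi/\lambda_n]^2$ be
a period cell. By scaling, $\|\nabla U_n(s)\|_{L^2(\Omega_n)}$ and
$\|U_n(s)\|_{L^4(\Omega_n)}$ are at most $C(E)$, and
\begin{equation}\label{Fn}
\|\nabla F(U_n)\|_{L^{4/3}_{s,x}L^2_y([\alpha_n^0,\alpha_n^k]\times\Omega_n)}\le C(E,k).
\end{equation}
So $U_n(s)$ is bounded in $H^1$, and $\partial_sU_n(s)$ in $H^{-1}$, uniformly
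in $s$ and over unit balls. By the Rellich and Arzel\`a--Ascoli theorems, we may
assume that $U_n\to U$ in $C_{loc}(J;L^3_{loc}(\R^4))$, where
$\|U(s)\|_{\dot H^1}\le C(E)$. The same argument applies to the free solutions
$G_nv_n^k$. It gives (i), since $e^{is\Delta}$ is continuous on tempered
distributions. The function $U$ solves the cubic equation on $J\times\R^4$, and
$H=F(U)$ inherits the bound \eqref{Fn} on $(\alpha^0,\alpha^k)\times\R^4$.

Pair the gradient of \eqref{duh} with $\psi\in C_c^\infty(\R^4;\mathbb C^4)$.
The integrand is $\langle\nabla F(U_n(\sigma)),e^{i\sigma\Delta}\psi\rangle_{\R^4}$.
For $|\sigma|\le T$, move the derivative onto the Schwartz function
$e^{i\sigma\Delta}\psi$. The integrand is then seen to be bounded and to
converge for each $\sigma\in J$, so dominated convergence applies.

For $|\sigma|>T$, write the integrand as a pairing over $\Omega_n$ with the
periodization of $e^{i\sigma\Delta}\psi$. Once $\Omega_n$ contains the support
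of $\psi$, this periodization is the free periodic solution with data $\psi$ on
$\Omega_n$. By \eqref{unit} and \eqref{Fn}, the times
$\sigma\in[\alpha_n^0,\alpha_n^k]$ with $|\sigma|>T$ contribute at most
\[
C(E,k)\,\|e^{i\sigma\Delta_x}\psi\|_{L^4_{\sigma,x}L^2_y(\{|\sigma|>T\}\times\R^4)}.
\]
This does not depend on $n$ and tends to zero as $T\to\infty$. The same bound
holds for $U$. We may therefore pass to the limit in \eqref{duh}, both at fixed
$s\in J$ and at $s=\alpha_n^k$, and we obtain \eqref{duhlim}. By \eqref{str2},
$\Phi\in C([\alpha^0,\alpha^k];\dot H^1)$ for each $k$.

Fix $s_0\in J$, and let $V$ be the solution of Theorem \ref{RV} with
$V(s_0)=U(s_0)$. We recall the usual argument that $w=U-V$ vanishes. Since
$F(U)-F(V)\in L^\infty_sL^{4/3}_z$, the endpoint Strichartz estimate on $\R^4$
\cite{KT} gives $w\in L^2_sL^4_z\cap L^3_{s,z}$ on bounded intervals around
$s_0$. Since $|F(U)-F(V)|\lesssim|w|^3+|V|^2|w|$, it also gives
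\[
\|w\|_{L^2_sL^4_z}+\|w\|_{L^3_{s,z}}\lesssim
\|w\|_{L^\infty_sL^4_z}^2\|w\|_{L^2_sL^4_z}+\|V\|_{L^6_{s,z}}^2\|w\|_{L^3_{s,z}} .
\]
As $w\in C(J;L^4)$ and $w(s_0)=0$, it follows that $w=0$ near $s_0$. By
connectedness, $U=V$ on $J$. Thus $\Phi(s)=e^{-is\Delta}V(s)$ is continuous up
to $\alpha^\infty$, even if $\alpha^\infty=\infty$. Conservation of energy and
Sobolev's inequality give
\[
\|\nabla U(s)\|_{L^2}^2\le\|\nabla U(s')\|_{L^2}^2+C\|\nabla U(s')\|_{L^2}^4
\le C(E)\|\nabla U(s')\|_{L^2}^2 .
\]
This proves \eqref{goal}.

\medskip\noindent\textbf{Large-scale frames.}
Here $H_n=\cF(\lambda_n^2s,U_n)$. By scaling, $E_{ls}(U_n(s))\le E$ and
$E_{ls}(\phi_n^k)\le E$, and on $[\alpha_n^0,\alpha_n^k]$ we have
\begin{equation}\label{Hn}
\|U_n\|_{L^4_{s,x}H^1_y}+\|H_n\|_{L^{4/3}_{s,x}L^2_y}\le C(E,k).
\end{equation}
Let $J'\subset J$ be a compact interval and let $\varphi\in C_c^\infty(\R^2_x)$.
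The local smoothing estimate on $\R^2$ \cite{CS} gives
$\|\varphi e^{is\Delta_x}f\|_{L^2_s(J';H^{1/2}_xL^2_y)}\lesssim_{\varphi,J'}\|f\|_{L^2}$.
By \eqref{str2} and the Christ--Kiselev lemma, it extends to solutions with
forcing in $L^{4/3}_{s,x}L^2_y$. Together with the bound in $L^2_xH^1_y$, this
shows that $\varphi U_n$ is bounded in $L^2(J';H^{1/2}(\M))$. Its time
derivative is bounded in $L^{4/3}(J';H^{-2}(\M))$. By the Aubin--Lions lemma, we
may assume that $U_n\to U$ in $L^2_{loc}(J\times\M)$. The same argument applies
to $G_nv_n^k=e^{is\Delta_x}\phi_n^k$ and gives (i), with
$\phi_n^k\rightharpoonup\phi^k$ in $L^2$.

By \eqref{Hn}, $U\in L^4_{s,x}H^1_y$ on each $(\alpha^0,\alpha^k)$. By
interpolation, $U_n\to U$ in $L^3_{loc}(J\times\R^2;H^{2/3}_y)$. Since
$H^{2/3}(\T^2)\subset L^6(\T^2)$, we have, uniformly in $\tau$,
\begin{equation}\label{lip}
\|\cF(\tau,w)-\cF(\tau,w')\|_{L^2_y}\lesssim
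\big(\|w\|_{H^{2/3}_y}+\|w'\|_{H^{2/3}_y}\big)^2\|w-w'\|_{H^{2/3}_y}.
\end{equation}
Hence $H_n-\cF(\lambda_n^2s,U)\to0$ in $L^1_{loc}$. Moreover
$\cF(\lambda_n^2s,U)\to\cR(U)$ in distributions. Indeed, if $U$ has finitely
many Fourier modes in $y$, this is the Riemann--Lebesgue lemma, and the general
case follows by truncation and \eqref{lip}. Put $H=\cR(U)$. In view of
\eqref{Hn}, we have shown that
\[
1_{[\alpha_n^0,\alpha_n^k]}H_n\rightharpoonup1_{(\alpha^0,\alpha^k)}H
\quad\text{weakly in }L^{4/3}_{s,x}L^2_y(\R\times\M).
\]
The map $h\mapsto\int e^{-i\sigma\Delta_x}h(\sigma)\,d\sigma$ is bounded from
this space to $L^2$, hence weakly continuous. So \eqref{duh} gives
\eqref{duhlim}, and $U_n(s)\rightharpoonup U(s)$ for each $s\in J$. Thus
$U\in C(J;L^2)$ solves \eqref{res} and $E_{ls}(U(s))\le E$. By Lemma
\ref{reslem}, $\|U(s)\|_{L^2}$ is constant and
$H\in L^{4/3}_{s,x}L^2_y(J\times\M)$. With \eqref{str2}, this proves
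\eqref{goal}.
\end{proof}

\section{Concentration and orthogonality of frames}

This section concerns only the linear equation. The \emph{tube} with parameters
$(\lambda,t_0,z_0,\xi)$ is
\[
Q=\big\{(t,z)\in\R\times\M:\ |t-t_0|\le\lambda^2,\
\dist\big(z,z_0+2(t-t_0)(\xi,0)\big)\le\lambda\big\}.
\]
We call $\lambda$ its scale. Tubes in $\R\times\R^2$ are defined in the same
way.

\begin{theorem}[Bourgain {\cite[\S\S2--3]{B98}}]\label{Bo}
For $A,\varepsilon>0$ there is $C=C(A,\varepsilon)$ with the following property.
If $\|g\|_{L^2(\R^2)}\le A$, then there are at most $C$ tubes
$Q_l\subset\R\times\R^2$, of scales $\lambda_l$, such that
\[
|e^{it\Delta_x}g|\le C\sum_l\lambda_l^{-1}1_{Q_l}+r,\qquad
\|r\|_{L^4(\R\times\R^2)}\le\varepsilon .
\]
\end{theorem}

This combines two statements, which are also Lemmas 3.1 and 3.3 of \cite{BV}. By
the first, up to an error whose evolution is small in $L^4$, $g$ is a sum of
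boundedly many pieces. Each piece has, for some $\lambda$, a Fourier transform
of size $O(\lambda)$ supported in a square of side $O(\lambda^{-1})$, so its
evolution is $O(\lambda^{-1})$ pointwise. By the second, that evolution is as
small as we wish in $L^4$ outside boundedly many tubes of scale $\lambda$.

\begin{lemma}[Concentration]\label{conc}
Let $v=e^{it\Delta}f$, where $\|f\|_{H^1}\le A$, and suppose that
$\|v\|_{S(I)}\ge\delta>0$ on a compact interval $I$. Then there is a tube $Q$,
with $\xi=0$ if $\lambda\le1$, such that
\begin{equation}\label{tube}
\iint_{Q\cap(I\times\M)}|v|^2\,dz\,dt\ge c(A,\delta)\min(\lambda^2,\lambda^4).
\end{equation}
\end{lemma}

\begin{proof}
Constants may depend on $A$ and $\delta$. Choose a dyadic $K_0$ so that, for
$K\ge K_0$, the last term of \eqref{refined} contributes at most $\delta/4$. By
\eqref{bern}, $\|P_{\le K}v\|_{S(I)}\lesssim|I|^{1/4}K^{1/2}$. Choose
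$\varepsilon>0$ so that $\|P_{\le K}v\|_{S(I)}\le\delta/4$ whenever
$K\le\varepsilon|I|^{-1/2}$. Let $K$ be the largest dyadic number not exceeding
$\max(K_0,\varepsilon|I|^{-1/2})$.

\emph{Case 1: $\|P_{>K}v\|_{S(I)}\ge\delta/2$.}
By \eqref{refined}, there are $N>K$, $t_0\in I$ and $z_0$ with
$|P_Nv(t_0,z_0)|\gtrsim N$. We have $|I|\ge\varepsilon^2N^{-2}$ by the choice of
$K$, and $|\partial_tP_Nv|\lesssim N^3$ by Bernstein's inequality. So
$|P_Nv(t,z_0)|\gtrsim N$ on a subinterval of $I\cap[t_0-N^{-2},t_0+N^{-2}]$ of
length $\gtrsim N^{-2}$. By Poisson summation, the kernel of $P_N$ is
$O(N^4(1+N\dist(z,0))^{-10})$. For $t$ in this subinterval and $R\ge1$, it
follows that
\[
N\lesssim N^2\|v(t)\|_{L^2(\dist(z,z_0)\le R/N)}+NR^{-1}\|v(t)\|_{L^4}.
\]
For a large constant $R$ the last term can be absorbed. This gives \eqref{tube}
with parameters $(R/N,t_0,z_0,0)$.

\emph{Case 2: $\|P_{\le K}v\|_{S(I)}\ge\delta/2$.}
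Then $K=K_0$. So for one of the Fourier coefficients $f_j(x)$ with $|j|\le K_0$,
the function $w=1_I(t)e^{it\Delta_x}f_j$ satisfies
$\|w\|_{L^4}\ge c$, where $c=c(A,\delta)>0$. Apply Theorem \ref{Bo} with error
$c/2$, multiply by $|w|^3$, and integrate:
\[
\|w\|_{L^4}^4\le C\sum_l\lambda_l^{-1}\|w\|_{L^2(Q_l)}\|w\|_{L^4}^2
+\frac c2\|w\|_{L^4}^3 .
\]
Hence $\|w\|_{L^2(Q_l)}^2\gtrsim\lambda_l^2$ for some $l$. On the other hand,
$\|w\|^2_{L^2(Q_l)}\lesssim\lambda_l^3\|w\|^2_{L^\infty_tL^4_x}\lesssim\lambda_l^3$,
so $\lambda_l\gtrsim1$. The set $Q_l\times\T^2$ lies in a tube of scale
$\lambda_l+5\lesssim\lambda_l$, and this tube satisfies \eqref{tube}.
\end{proof}

For two frames $\cO,\cO'$ of the same type, let
\[
d_n(\cO,\cO')=\Big|\log\frac{\lambda_n}{\lambda_n'}\Big|+\lambda_n|\xi_n-\xi_n'|
+\frac{|t_n-t_n'|}{\lambda_n^2}
+\frac{\dist\big(z_n',z_n+2(t_n'-t_n)(\xi_n,0)\big)}{\lambda_n}.
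\]
A \emph{test function} is an element $\psi$ of $C_c^\infty(\R^4;\mathbb C^4)$ in
the Euclidean case, and of $C_c^\infty(\M)$ in the large-scale case. For large
$n$ we define functions on $\M$ by
\[
T_n\psi=\lambda_n^{-2}\psi\Big(\frac{z-z_n}{\lambda_n}\Big),\qquad
\text{respectively}\qquad
T_n\psi=\lambda_n^{-1}e^{i\xi_n\cdot(x-x_n)}\psi\Big(\frac{x-x_n}{\lambda_n},y\Big),
\]
and we put $e_n(\cO,\psi)=e^{-it_n\Delta}T_n\psi$. Then
$\|e_n(\cO,\psi)\|_{L^2}=\|\psi\|_{L^2}$.

\begin{lemma}[Orthogonality]\label{orth}
If $d_n(\cO,\cO')\to\infty$, then
$\langle e_n(\cO,\psi),e_n(\cO',\psi')\rangle_{L^2(\M)}\to0$ for all test
functions $\psi,\psi'$.
\end{lemma}

\begin{proof}
We may assume that each of the four terms of $d_n$ has a limit in $[0,\infty]$.
The Fourier transform in $x$ of $e_n(\cO,\psi)$ has $L^2_y$ norm
$\lambda_nb(\lambda_n(\xi-\xi_n))$, for a fixed $b\in L^2(\R^2)$, and similarly
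for $\cO'$ with some $b'$. If the first or second term diverges, these two
functions of $\xi$ are asymptotically orthogonal, as one sees by approximating
$b$ and $b'$ by bounded functions with compact support.

Otherwise $\lambda_n\sim\lambda_n'$, and we write the inner product as
$\langle e^{i(t_n'-t_n)\Delta}T_n\psi,T_n'\psi'\rangle$. Since
$\|T_n\psi\|_{L^1_xL^2_y}\lesssim\lambda_n$, \eqref{disp} bounds it by
$C\lambda_n^2/|t_n-t_n'|$. This settles the case where the third term diverges.

In the remaining case $s_n=(t_n'-t_n)/\lambda_n^2$ is bounded, so
$e^{is_n\Delta_*}\psi$ decays rapidly, uniformly in $n$. By periodization in the
Euclidean case, and by \eqref{unit} and Galilean invariance in the large-scale
case, $e^{i(t_n'-t_n)\Delta}T_n\psi$ has $L^2$ norm $O(R^{-1})$ outside the ball
of radius $R\lambda_n$ about $z_n+2(t_n'-t_n)(\xi_n,0)$. The function
$T_n'\psi'$ is supported within $O(\lambda_n)$ of $z_n'$. Since the fourth term
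diverges, the inner product tends to zero.
\end{proof}

\section{Proof of the main theorem}

By Theorem \ref{lwp}, it suffices to show that $\|u\|_{S(I)}\le C(E)$ for all
solutions on compact intervals $I$ with $L(u)\le4\pi^2E$. Suppose that this is
false. In this section, implicit constants and the positive constants $c_1,c_2$
depend only on $E$.

\medskip\noindent\textbf{Step 1: choice of intervals and tubes.}
Fix $\eta=\eta(E)\le\eta_0$ so small that Theorem \ref{lwp}(2) gives
$\|u-e^{i(t-t_0)\Delta}u(t_0)\|_{S(I)}\le\eta/2$. For each $n$ there is a
solution $u_n$ with $n^2$ consecutive intervals, on each of which its $S$ norm
equals $\eta$. Group them into $n$ blocks of $n$ consecutive intervals. By Lemma
\ref{mor}, on one block we have $\|u_n\|_{L^{18}_tL^3_z}^{18}\lesssim1/n$. After
a time translation, we are in the setting \eqref{setting}, and
\begin{equation}\label{vanish}
\|u_n\|_{L^{18}_tL^3_z([0,a_n^n]\times\M)}\to0 .
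\end{equation}
Since $\|v_n^k\|_{S(I_n^k)}\ge\eta/2$, Lemma \ref{conc} gives tubes $Q_n^k$,
with parameters $\cO^k=(\lambda_n^k,t_n^k,z_n^k,\xi_n^k)$, such that
\begin{equation}\label{mass}
\iint_{\omega_n^k}|v_n^k|^2\gtrsim\min\big((\lambda_n^k)^2,(\lambda_n^k)^4\big),
\qquad\omega_n^k:=Q_n^k\cap(I_n^k\times\M).
\end{equation}
We may assume that, for each $k$, $\lambda_n^k$ has a limit in $[0,\infty]$.

\medskip\noindent\textbf{Step 2: there is no concentration at scale one.}
Suppose that $\lambda_n^k\to\lambda\in(0,\infty)$ for some $k$. By \eqref{disp}
and Bernstein's inequality,
$\|P_{\le K}e^{it\Delta}\|_{L^1\to L^\infty}\le C_K\langle t\rangle^{-1}$, which
belongs to $L^{6/5}(\R)$. Duhamel's formula and \eqref{vanish} give, for each
fixed $K$,
\[
\|P_{\le K}(u_n-v_n^k)\|_{L^\infty(I_n^k\times\M)}
\le C_K\|F(u_n)\|_{L^6_tL^1_z(I_n^k\times\M)}\to0 .
\]
Also $\|u_n\|_{L^2(\omega_n^k)}\to0$ by \eqref{vanish} and H\"older's
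inequality, and $\|P_{>K}(u_n-v_n^k)\|_{L^\infty_tL^2_z}\lesssim K^{-1}$. So
$\limsup_n\|v_n^k\|_{L^2(\omega_n^k)}\lesssim\lambda/K$ for every $K$,
contradicting \eqref{mass}.

Thus each $\cO^k$ is a frame. Fix an infinite set $\mathcal K$ of indices whose
frames have the same type. By a diagonal argument, we may assume that
$d_n(\cO^j,\cO^k)$ has a limit in $[0,\infty]$ for all $j,k\in\mathcal K$, and
that all the rescaled times $(a_n^k-t_n^j)/(\lambda_n^j)^2$ have limits in
$[-\infty,\infty]$.

The integral of $|v_n^j(t)|^2$ over a ball of radius $\lambda$ is
$\lesssim\min(1,\lambda^2)$. So \eqref{mass} forces $\omega_n^j$ to last for a
time $\gtrsim(\lambda_n^j)^2$. In the frame $\cO^j$ this says that
$[\alpha_n^j,\alpha_n^{j+1}]\cap[-1,1]$ has length $\gtrsim1$, and hence
$\alpha^j<\alpha^{j+1}$. After another diagonal argument, the conclusions of
Proposition \ref{limit} hold for every frame $\cO^j$ with $j\in\mathcal K$.

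\medskip\noindent\textbf{Step 3: each frame is close to only finitely many others.}
Fix $j\in\mathcal K$, and let $G_n$, $\alpha^k$ and $\phi^k$ refer to the frame
$\cO^j$. Call $k\in\mathcal K$ a \emph{neighbour} of $j$ if $d_n(\cO^j,\cO^k)$
is bounded. We claim that every neighbour satisfies
\begin{equation}\label{lower}
\|e^{is\Delta_*}\phi^k\|_{Y((\alpha^k,\alpha^{k+1}))}\ge c_1 .
\end{equation}
Indeed, $\mu_n=\lambda_n^k/\lambda_n^j$ stays in a compact subset of
$(0,\infty)$. In the coordinates of $G_n$, the set $\omega_n^k$ becomes a set
$\tilde\omega_n$ that stays in a bounded region and on which
$s\in[\alpha_n^k,\alpha_n^{k+1}]$. (In the Euclidean case we take the copy
nearest to the origin.)

In the Euclidean case, $|\tilde\omega_n|\lesssim\mu_n^6$, and \eqref{mass}
becomes $\iint_{\tilde\omega_n}|G_nv_n^k|^2\gtrsim\mu_n^4$. In the large-scale
case, the projection of $\tilde\omega_n$ to the variables $(s,x)$ has measure
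$\lesssim\mu_n^4$, and the integral of $\|G_nv_n^k\|_{L^2_y}^2$ over this
projection is $\gtrsim\mu_n^2$. By Proposition \ref{limit}(i), we may replace
$G_nv_n^k$ by $e^{is\Delta_*}\phi^k$ in these lower bounds when $n$ is large.
Now apply H\"older's inequality. The powers of $\mu_n$ cancel, because
$(\mu_n^6)^{2/3}=\mu_n^4$ and $(\mu_n^4)^{1/2}=\mu_n^2$. Letting $n\to\infty$
gives \eqref{lower}.

By Proposition \ref{limit}(ii), $\phi^k$ converges in $\cH$ to some
$\phi^\infty$. The left side of \eqref{lower} is at most
\[
C\|\phi^k-\phi^\infty\|_\cH
+\|e^{is\Delta_*}\phi^\infty\|_{Y((\alpha^k,\alpha^{k+1}))}.
\]
This tends to zero as $k\to\infty$, since the intervals are disjoint. Hence $j$
has only finitely many neighbours.

\medskip\noindent\textbf{Step 4: each frame is present in the initial data.}
Since $j$ is its own neighbour, \eqref{lower} gives $\|\phi^j\|_\cH\gtrsim1$. By
Proposition \ref{limit}(iii), $\|\phi^0\|_\cH\ge2c_2$, with $c_2$ independent of
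$j$. Let $D=\nabla$ in the Euclidean case, and let $D$ be the identity in the
large-scale case. Choose a test function $\psi^j$ with $\|\psi^j\|_{L^2}=1$ and
$|\langle D\phi^0,\psi^j\rangle|\ge c_2$, and put $e_n^j=e_n(\cO^j,\psi^j)$.
Since $v_n^0(t)=e^{it\Delta}u_n(0)$, a change of variables gives
\[
\langle Du_n(0),e_n^j\rangle=\langle Dv_n^0(t_n^j),T_n\psi^j\rangle
=\langle D\phi_n^0,\psi^j\rangle\longrightarrow\langle D\phi^0,\psi^j\rangle .
\]

\medskip\noindent\textbf{Step 5: Bessel's inequality.}
By Step 3, we can choose $j_1<j_2<\cdots$ in $\mathcal K$ so that none is a
neighbour of an earlier one. For each fixed $m$, Lemma \ref{orth} shows that the
Gram matrix of $e_n^{j_1},\dots,e_n^{j_m}$ tends to the identity. By Step 4,
\[
mc_2^2\le\lim_{n\to\infty}\sum_{l=1}^m|\langle Du_n(0),e_n^{j_l}\rangle|^2
\le\limsup_{n\to\infty}\|Du_n(0)\|_{L^2}^2\le8\pi^2E .
\]
This is false for large $m$, and Theorem \ref{main} follows. \qed

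\section{Local theory of the resonant system}

It remains to prove the lemma used in Section 5. It extends Conjecture
\ref{conj} from smooth data to the solutions that arise as weak limits.

\begin{lemma}\label{reslem}
Assume Conjecture \ref{conj} at level $E$. Let $U\in C(J;L^2(\M))$ solve
\eqref{res} on an interval $J$, with finite $L^4_{t,x}H^1_y$ norm on compact
subintervals. Suppose that $E_{ls}(U(t_0))\le E$ for some $t_0\in J$. Then
$\|U(t)\|_{L^2}$ is constant and $\cR(U)\in L^{4/3}_{t,x}L^2_y(J\times\M)$.
\end{lemma}

\begin{proof}
Suppose that $w\in L^2(\T^2)$ has frequencies in $[-N,N]^2$. The $TT^*$
argument, Young's inequality and Lemma \ref{weyl} give
\[
\|e^{i\tau\Delta_y}w\|^2_{L^2_\tau L^\infty_y([0,2\pi]\times\T^2)}
\lesssim\Big(\int_0^{2\pi}\theta_N^2\Big)\|w\|_{L^2}^2
\lesssim N^{3/2}\|w\|_{L^2}^2 .
\]
Summing dyadic pieces, we get
$\|e^{i\tau\Delta_y}w\|_{L^2_\tau L^\infty_y}\lesssim\|w\|_{H^1}$ for all
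$w\in H^1(\T^2)$. By the definition of $\cR$,
\begin{equation}\label{Rlip}
\|\cR(w)-\cR(w')\|_{L^2_y}\lesssim
\big(\|w\|_{H^1_y}^2+\|w'\|_{H^1_y}^2\big)\|w-w'\|_{L^2_y}.
\end{equation}
(Sharper estimates of this kind are in \cite{YZ}.) In particular
$\cR(U)\in L^{4/3}_{t,x}L^2_y$ locally in time. Since
$\langle\cR(w),w\rangle_{L^2_y}$ is real, conservation of $\|U(t)\|_{L^2}$
follows by regularization, as in Theorem \ref{lwp}.

Choose smooth data $V^m(t_0)$ with $E_{ls}\le E$ that converge to $U(t_0)$ in
$L^2$, and let $V^m$ be the global solutions given by the conjecture. By
Minkowski's inequality,
$\|V^m\|^2_{L^4_{t,x}H^1_y(\R\times\M)}\lesssim\Lambda(E)$. Let $J'\subset J$ be
a compact interval containing $t_0$. We can split $J'$ into a number of
intervals bounded independently of $m$, on each of which $U$ and $V^m$ are small
in $L^4_{t,x}H^1_y$. Applying \eqref{str2} and \eqref{Rlip} on these intervals
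in turn shows that $V^m\to U$ in $L^4_{t,x}L^2_y(J'\times\M)$. By lower
semicontinuity, $\|U\|^2_{L^4_{t,x}H^1_y(J'\times\M)}\lesssim\Lambda(E)$. This
bound does not depend on $J'$, and \eqref{Rlip} with $w'=0$ completes the proof.
\end{proof}

\end{document}
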